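\documentclass[12pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}

\title[An elementary approach to moderately many variables]{Diophantine equations in moderately many variables: an elementary approach}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\f}{\mathbf{f}}
\newcommand{\g}{\mathbf{g}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\cc}{\mathbf{c}}
\newcommand{\dd}{\mathbf{d}}
\newcommand{\uu}{\mathbf{u}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\ww}{\mathbf{w}}
\newcommand{\xx}{\mathbf{x}}
\newcommand{\yy}{\mathbf{y}}
\newcommand{\YY}{\mathbf{Y}}
\newcommand{\zz}{\mathbf{z}}
\newcommand{\0}{\mathbf{0}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cP}{\mathcal{P}}
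\newcommand{\sB}{\mathsf{B}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem*{rem*}{Remark}
\theoremstyle{definition}
\newtheorem*{notation*}{Notation}

\begin{document}

\maketitle

\section{Introduction}

Consider a system $\f=(f_1,\dotsc,f_r)$ of polynomials with integer coefficients in $n>r$ variables, of multidegree $\dd=(d_1,\dotsc,d_r)$, where every $d_i\geq 2$. For $B\geq 1$, put
\[
N(\f,B):=\#\{\xx\in\ZZ^n;\ \f(\xx)=\0,\ |\xx|\leq B\},
\]
where $|\xx|=\max_i|x_i|$. Write $D:=\max_i d_i$ and $\cD:=\sum_i d_i$. For a complete intersection, slicing by hyperplanes gives $N(\f,B)\ll B^{n-r}$, whereas the usual probabilistic model predicts the exponent $n-\cD$. The circle method confirms this prediction for non-singular systems of forms when $n$ is large, by the work of Birch \cite{Birch} and of Browning and Heath-Brown \cite{BHB17}. For a single non-singular form of degree $d$, Diao and Wurzinger \cite{DW} have recently brought the required number of variables down to $2^{d+1}-3$.

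With fewer variables, one can still obtain good upper bounds by counting solutions to congruences. For one polynomial with non-singular leading form, Fujiwara \cite{Fujiwara} reached the exponent $n-2+2/n$ using a prime modulus. In degree at least three, Heath-Brown \cite{HB94} reached $n-3+15/(n+5)$, using a product of two primes and a $q$-analogue of van der Corput's method. Marmon extended this method to systems \cite{M08}, then to two differencing steps \cite{M10}, and finally to any number of steps \cite{M16}. All of these arguments rest on Deligne's proof of the Weil conjectures.

Our purpose is to give a short elementary proof of the two theorems of \cite{M16}. Let $F_i$ be the homogeneous part of $f_i$ of degree $d_i$, and let $Z_\f\subset\PP^{n-1}_\QQ$ be the scheme defined by $\F=(F_1,\dotsc,F_r)$. The first theorem uses only a lower bound for the degrees.

\begin{thm}
\label{thm:same}
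Let $Z_\f$ be non-singular of codimension $r$, and let $d$ be an integer with $4\leq d\leq\min_i d_i$. If $n>2^{d-2}(d-1)r$, then
\[
N(\f,B)\ll_{n,\dd}B^{n-rd(1-\eta)},\quad\text{where}\quad
\eta=\frac{2^{d-2}(d-1)r}{n+2^{d-2}(d-1)r-1}.
\]
\end{thm}

The second takes the individual degrees into account. Let $r_d$ be the number of indices $i$ with $d_i=d$, and set
\begin{align*}
\cD'&:=\sum_{d=2}^{D-1}(d-1)r_d+Dr_D,\\
\Delta&:=\sum_{d=2}^{D-1}(d-2+2^{1-d})r_d+(D-1)r_D.
\end{align*}

\begin{thm}
\label{thm:different}
Let $Z_\f$ be non-singular of codimension $r$, and let $D\geq4$. If $n>2^{D-2}\Delta$, then
\[
N(\f,B)\ll_{n,\dd}B^{n-\cD'(1-\eta)},\quad\text{where}\quad
\eta=\frac{2^{D-2}\Delta}{n+2^{D-2}\Delta-1}.
\]
\end{thm}

\begin{rem*}
The exponents and the ranges of $n$ are those of \cite[Thms.~1.1 and 1.2]{M16}. The bounds there carry an additional power of the logarithm of the height of $\F$, while ours do not depend on the coefficients. In Section \ref{sec:remarks} we show that the same proof also gives an exponent tending to the predicted one, as asked for in \cite[\S5]{M16}.
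\end{rem*}

The proof in \cite{M16} works modulo a product of distinct primes. It is a double induction, on the number of primes and on the dimension of a singular locus, which starts from the estimates of Deligne, Hooley and Katz. It also requires smooth weights, Poisson summation, an effective Bertini theorem and a special choice of generators for the ideal of $\f$.

All of this can be avoided by working modulo powers of a single prime $p$. On a residue class $\xx=\uu+p\zz$, a phase $g(\xx)/p^{m+2}$ is, modulo $1$, a polynomial in $\zz$ of degree at most $m+1$, whatever the degree of $g$. Thus $m$ ordinary Weyl differencing steps leave a geometric series. The average of this series over $\uu$ and the differences is then bounded by one dimension count.

\begin{notation*}
We call $\f$ \emph{non-singular at infinity} over a field $K$ if the vectors $\nabla F_1(\xx),\dotsc,\nabla F_r(\xx)$ are linearly independent for every non-zero $\xx\in\overline K{}^n$ with $\F(\xx)=\0$. For $K=\QQ$ this is the hypothesis on $Z_\f$ in the theorems, by the Jacobian criterion. A prime $p$ is \emph{good} for $\f$ if $p>D$ and $\f$ is non-singular at infinity over $\FF_p$. We write $e(t)=\exp(2\pi it)$, and $\Vert t\Vert$ for the distance from $t$ to $\ZZ$. Implied constants depend only on $n$ and $\dd$, unless we say otherwise.
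\end{notation*}

Both theorems will follow from the next estimate.

\begin{prop}
\label{prop:heart}
Let $k$ be an integer with $3\leq k\leq D$, and put $k_i:=\min\{d_i,k\}$ and $E:=k_1+\dotsb+k_r$. Let $p$ be a good prime for $\f$, and let $H$ be an integer such that $2\leq H\leq p$ and
\[
\delta:=p^rH^{r-n}(\log H)^n\leq1.
\]
Then the number $N^*$ of $\xx\in\ZZ^n$ with $|\xx|\leq pH$ and $p^{k_i}\mid f_i(\xx)$ for all $i$ satisfies
\[
N^*\ll(pH)^n\left(p^{-E}+p^{-3r/2}\delta^{1/2^{k-2}}\right).
\]
\end{prop}

Several ingredients are borrowed. Taylor expansion to a prime power modulus is classical; see \cite[\S12.3]{IK}. Differencing along multiples of $p$, and enlarging a sum of squares before expanding it, come from Heath-Brown \cite{HB94}. The idea of retaining the condition $p\mid\f(\uu)$ while differencing is Salberger's, as explained in \cite{M10}. Bounding a dimension by intersecting with a diagonal goes back to Birch \cite{Birch}, and is used in this context in \cite{HB94,M08}. Other sources are noted where they are used.

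Section \ref{sec:preliminary} contains three general lemmas. We prove Proposition \ref{prop:heart} in Section \ref{sec:heart}, and choose the prime and the parameters in Section \ref{sec:main}. The only outside results needed are Chebyshev's estimate for primes and basic facts from the first chapter of \cite{Hartshorne}.

\section{Preliminary considerations}
\label{sec:preliminary}

Let $K$ be an algebraically closed field. For a Zariski closed set $X\subset K^\nu$, let $\deg X$ be the sum of the degrees of its irreducible components. We use two standard facts.
\begin{itemize}
\item Imposing an equation of degree at most $c$, where $c\geq1$, multiplies $\deg X$ by at most $c$. This is B\'ezout's theorem \cite[Thm.~I.7.7]{Hartshorne}, applied to each component.
\item If $X$ is a cone, then intersecting it with a linear subspace of codimension $l$ lowers its dimension by at most $l$. This follows from \cite[Prop.~I.7.1]{Hartshorne}, as every component contains the origin.
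\end{itemize}

Our first lemma is the familiar slicing argument (cf.\ \cite[Lemma 4]{BHB09}), with each fibre weighted according to its dimension. We read $L^{\dim\emptyset}$ as $0$.

\begin{lemma}
\label{lem:slice}
Let $c,L\geq1$. Let $\phi:K^\nu\to K^s$ be given by polynomials of degree at most $c$, and let $I_1,\dotsc,I_s\subset K$ have at most $cL$ elements each. Then every closed set $X\subset K^\nu$ satisfies
\[
\sum_{\vv\in I_1\times\dotsb\times I_s}L^{\dim(X\cap\phi^{-1}(\vv))}\leq(c^2L)^{\dim X}\deg X.
\]
\end{lemma}

\begin{proof}
Call the sum $\sigma(X)$, and use induction on $\dim X$. Since $\sigma(X\cup X')\leq\sigma(X)+\sigma(X')$, we may take $X$ irreducible. If $\phi$ is constant on $X$, as it is when $\dim X=0$, then $\sigma(X)\leq L^{\dim X}$. Otherwise some coordinate $\phi_i$ is non-constant on $X$, and
\[
\sigma(X)=\sum_{b\in I_i}\sigma(X\cap\{\phi_i=b\}).
\]
There are at most $cL$ sets on the right, each of dimension less than $\dim X$ and of degree at most $c\deg X$. The induction hypothesis gives the result.
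\end{proof}

Taking $K=\overline{\FF}_p$, $c=1$, $L=p$ and $\phi$ the identity, we obtain
\begin{equation}
\label{eq:trivial}
\#(X\cap\FF_p^\nu)\leq p^{\dim X}\deg X.
\end{equation}

\begin{lemma}
\label{lem:top}
For $1\leq i\leq s$, let $h_i\in K[x_1,\dotsc,x_n]$ have degree at most $l_i$, where $l_i\geq1$, and let $h_i^*$ be its homogeneous part of degree $l_i$, possibly zero. Then
\[
\dim\{h_1=\dotsb=h_s=0\}\leq\dim\{h_1^*=\dotsb=h_s^*=0\}.
\]
\end{lemma}

\begin{proof}
Suppose that the set on the left is non-empty, of dimension $t$. The forms $x_0^{l_i}h_i(\xx/x_0)$ then define a cone in $K^{n+1}$ of dimension at least $t+1$. Its section by $x_0=0$ is the set on the right.
\end{proof}

Next we record Weyl differencing. Fix a positive integer $H$, and let $\sB:=\{\zz\in\ZZ^n;\ |\zz|\leq H\}$. For $\psi:\ZZ^n\to\RR$, put $\psi^\yy(\zz):=\psi(\zz+\yy)-\psi(\zz)$, and write $\psi^{\yy_1,\dotsc,\yy_m}$ for the iterated difference. Define
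\begin{equation}
\label{eq:T}
T(\yy_1,\dotsc,\yy_m):=\sum_\zz e\big(\psi^{\yy_1,\dotsc,\yy_m}(\zz)\big),
\end{equation}
where $\zz$ is restricted by $\zz+\sum_{i\in I}\yy_i\in\sB$ for all $I\subset\{1,\dotsc,m\}$. These $\zz$ are the integer points of a box with sides at most $2H$, which is empty unless all $|\yy_i|\leq2H$.

\begin{lemma}
\label{lem:weyl}
For $m\geq1$ we have
\[
\big|H^{-n}T(\yy_1)\big|^{2^{m-1}}\ll_{n,m}H^{-mn}\sum_{\yy_2,\dotsc,\yy_m}|T(\yy_1,\dotsc,\yy_m)|.
\]
\end{lemma}

\begin{proof}
For $m=1$ the two sides are equal. To pass from $m$ to $m+1$, square both sides, apply Cauchy's inequality to the $O(H^{(m-1)n})$ terms on the right, and use the identity
\[
|T(\yy_1,\dotsc,\yy_m)|^2=\sum_{\yy_{m+1}}T(\yy_1,\dotsc,\yy_{m+1}).\qedhere
\]
\end{proof}

\section{Proof of Proposition \ref{prop:heart}}
\label{sec:heart}

Let $K=\overline{\FF}_p$, and put
\begin{align*}
X&:=\{\uu\in K^n;\ \f(\uu)=\0\},\\
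U&:=\{\uu\in\ZZ^n\cap[0,p)^n;\ \f(\uu)\equiv\0\bmod p\}.
\end{align*}
As $p$ is good, the cone $\F=\0$ in $K^n$ has dimension $n-r$. Hence $\dim X\leq n-r$ by Lemma \ref{lem:top}, and $\#U\ll p^{n-r}$ by \eqref{eq:trivial}. We set
\[
M:=p^{n-2r}H^n,\quad\text{so that}\quad M\delta=p^{n-r}H^r(\log H)^n.
\]

For $\vv\in\ZZ^n$, the sum of $e(\vv\cdot\zz/p)$ over the integer points $\zz$ of a box with sides at most $4H$ is a product of geometric series. It is therefore $O(\Psi(\vv))$, where
\[
\Psi(\vv):=\prod_{l=1}^n\min\{H,\Vert v_l/p\Vert^{-1}\}.
\]
All the cancellation we need comes from the following mean value estimate for $\Psi$. Here $\partial_\yy=\yy\cdot\nabla$, and for $\YY=(\yy_1,\dotsc,\yy_m)$ we write $\partial_\YY=\partial_{\yy_1}\dotsm\partial_{\yy_m}$. When $m=0$, there is just one $\YY$, and $\partial_\YY$ is the identity.

\begin{lemma}
\label{lem:mean}
Let $m\geq0$, and let $g=c_1f_1+\dotsb+c_rf_r$ with $c_i\in\ZZ$. Suppose that $p\nmid c_i$ for some $i$ with $d_i\geq m+2$. Then
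\[
\sum_{\substack{\YY\in\ZZ^{mn}\\|\YY|\leq2H}}\ \sum_{\uu\in U}\Psi\big(\nabla\partial_\YY g(\uu)\big)\ll H^{mn}M\delta.
\]
\end{lemma}

\begin{proof}
Let $d$ be the largest $d_i$ for which $p\nmid c_i$, so that $m+2\leq d<p$. Modulo $p$, the polynomial $g$ has degree at most $d$, and its part of degree $d$ is $G=\sum_{d_i=d}c_iF_i$. Consider the cone
\[
C:=\{(\uu,\YY)\in K^n\times K^{mn};\ \F(\uu)=\0,\ \nabla\partial_\YY G(\uu)=\0\}.
\]
On the diagonal $\yy_1=\dotsb=\yy_m=\uu$, Euler's identity gives
\[
\nabla\partial_\YY G(\uu)=\frac{(d-1)!}{(d-1-m)!}\sum_{d_i=d}c_i\nabla F_i(\uu).
\]
This is a non-trivial linear combination of the $\nabla F_i(\uu)$. Since $p$ is good, it follows that $C$ meets the diagonal only at the origin. The diagonal has codimension $mn$, so $\dim C\leq mn$.

Let $t(\YY)$ be the dimension of the fibre of $C$ over $\YY$. We apply Lemma \ref{lem:slice} to $C$ and the projection $(\uu,\YY)\mapsto\YY$, with $L=H$. Since $H\leq p$, the interval $[-2H,2H]$ contains $O(1)$ integers from each residue class modulo $p$, and we get
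\begin{equation}
\label{eq:average}
\sum_{|\YY|\leq2H}H^{t(\YY)}\ll H^{mn}.
\end{equation}
(A similar average, for one form and one difference, is \cite[Lemma 2.4]{DW}.)

Now fix $\YY$, and put $\phi:=\nabla\partial_\YY g$ and $X_\vv:=X\cap\phi^{-1}(\vv)$. Over $K$, the components of $\phi-\vv$ have degree at most $d-m-1$. As this number is positive, their parts of that degree are the components of $\nabla\partial_\YY G$, whatever the value of $\vv$. Thus $\dim X_\vv\leq t(\YY)$ by Lemma \ref{lem:top}. With $L:=p/H\geq1$, we deduce from \eqref{eq:trivial} that
\[
\#(X_\vv\cap\FF_p^n)\ll p^{\dim X_\vv}\leq H^{t(\YY)}L^{\dim X_\vv}.
\]
We sum this over the integer points $\vv$ of a cube of side $L$, using Lemma \ref{lem:slice} for $X$ and $\phi$. It follows that there are $O(H^{t(\YY)}L^{n-r})$ points $\uu\in U$ for which $\phi(\uu)$ is congruent modulo $p$ to a point of any given such cube.

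The region $(-p/2,p/2]^n$ is covered by the cubes $L\ww+[0,L)^n$ with $\ww\in\ZZ^n$ and $|\ww|\leq H$. If $\vv$ lies in this region and in the cube indexed by $\ww$, then $\Psi(\vv)\ll H^n\prod_l(1+|w_l|)^{-1}$. Summing over $\ww$, we find that
\[
\sum_{\uu\in U}\Psi(\phi(\uu))\ll H^{t(\YY)}L^{n-r}H^n(\log H)^n=H^{t(\YY)}M\delta.
\]
The lemma now follows from \eqref{eq:average}.
\end{proof}

We first treat the congruences modulo $p^2$. Let $J$ be the $r\times n$ Jacobian matrix of $\f$, and define, for $\uu\in U$,
\begin{align*}
A_\uu&:=\{\zz\in\sB;\ \f(\uu+p\zz)\equiv\0\bmod p^2\}\\
&\phantom{:}=\{\zz\in\sB;\ J(\uu)\zz\equiv-\f(\uu)/p\bmod p\}.
\end{align*}
If $\zz,\zz'\in A_\uu$, then $(\uu,\zz'-\zz)$ belongs to
\[
\cP:=\{(\uu,\yy)\in U\times\ZZ^n;\ |\yy|\leq2H,\ J(\uu)\yy\equiv\0\bmod p\}.
\]
By orthogonality,
\[
\#\cP=p^{-r}\sum_{\cc\bmod p}\ \sum_{\uu\in U}\ \sum_{|\yy|\leq2H}e\left(\frac{\yy\cdot\nabla(\cc\cdot\f)(\uu)}{p}\right).
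\]
The inner double sum is $O(p^{n-r}H^n)$ for $\cc=\0$. For every other $\cc$ it is $O(M\delta)$, by Lemma \ref{lem:mean} with $m=0$. As $\delta\leq1$, we obtain
\begin{equation}
\label{eq:P}
\sum_{\uu\in U}\#A_\uu\leq\#\cP\ll M.
\end{equation}

Since all $k_i\geq2$, each point counted by $N^*$ has the form $\uu+p\zz$ with $\uu\in U$ and $\zz\in A_\uu$. A second use of orthogonality gives
\begin{equation}
\label{eq:orth}
N^*\leq p^{-E}\sum_{\ba}S(\ba),
\end{equation}
where $a_i$ runs over the residues modulo $p^{k_i}$, and
\[
S(\ba):=\sum_{\uu\in U}\sum_{\zz\in A_\uu}e(\psi_\uu(\zz)),\qquad
\psi_\uu(\zz):=\sum_{i=1}^r\frac{a_if_i(\uu+p\zz)}{p^{k_i}}.
\]
There are $p^{2r}$ vectors $\ba$ for which every fraction $a_i/p^{k_i}$ lies in $p^{-2}\ZZ$. By \eqref{eq:P}, their contribution to \eqref{eq:orth} is $\ll p^{2r-E}M=(pH)^np^{-E}$.

For any other $\ba$, the least common denominator of these fractions is $p^{m+2}$ with $1\leq m\leq k-2$. We shall show that then
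\begin{equation}
\label{eq:goal}
S(\ba)\ll(pH)^np^{-3r/2}\delta^{1/2^m}.
\end{equation}
This suffices, because $\delta\leq1$ and the sum in \eqref{eq:orth} has $p^E$ terms.

Write $a_i/p^{k_i}=c_i/p^{m+2}$ and $g=\sum_ic_if_i$. Some $c_i$ is prime to $p$, and for this index we have $d_i\geq k_i\geq m+2$. So Lemma \ref{lem:mean} applies to $g$. Taylor's formula reads $g(\uu+p\zz)=\sum_lp^lg_l(\zz)$, where $g_l(\zz)=\partial_\zz^lg(\uu)/l!$ is a form of degree $l$ with integer coefficients. Hence
\[
\psi_\uu(\zz)=\frac{g(\uu+p\zz)}{p^{m+2}}\equiv\frac{g_{m+1}(\zz)}{p}+\sum_{l\leq m}\frac{g_l(\zz)}{p^{m+2-l}}\pmod 1.
\]
Taking $m$ differences, we get
\[
\psi_\uu^{\yy_1,\dotsc,\yy_m}(\zz)\equiv\frac{\zz\cdot\nabla\partial_\YY g(\uu)}{p}+\gamma\pmod1,
\]
with $\gamma$ independent of $\zz$. If $T_\uu$ denotes the sum \eqref{eq:T} formed with $\psi_\uu$, we thus have $T_\uu(\yy_1,\dotsc,\yy_m)\ll\Psi(\nabla\partial_\YY g(\uu))$. Lemmas \ref{lem:weyl} and \ref{lem:mean} now yield
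\begin{equation}
\label{eq:moment}
\sum_{\uu\in U}\sum_{|\yy|\leq2H}\big|H^{-n}T_\uu(\yy)\big|^q\ll M\delta,\quad\text{where }q:=2^{m-1}.
\end{equation}

It remains to relate $S(\ba)$ to the sums $T_\uu(\yy)$. The set $A_\uu$ is one of the fibres of the map $\sB\to\FF_p^r$ given by $\zz\mapsto J(\uu)\zz$. Including all the other fibres and expanding the squares, we find that
\[
\bigg|\sum_{\zz\in A_\uu}e(\psi_\uu(\zz))\bigg|^2
\leq\sum_{\ww\in\FF_p^r}\bigg|\sum_{\substack{\zz\in\sB\\J(\uu)\zz\equiv\ww}}e(\psi_\uu(\zz))\bigg|^2
=\sum_{\substack{\yy\\(\uu,\yy)\in\cP}}T_\uu(\yy).
\]
We apply Cauchy's inequality to the sum over $\uu$, and then H\"older's inequality with \eqref{eq:P} and \eqref{eq:moment}. This gives
\begin{align*}
|S(\ba)|^2&\ll p^{n-r}H^n\sum_{(\uu,\yy)\in\cP}\big|H^{-n}T_\uu(\yy)\big|\\
&\ll p^{n-r}H^nM^{1-1/q}(M\delta)^{1/q}=(pH)^{2n}p^{-3r}\delta^{1/q}.
\end{align*}
This is \eqref{eq:goal}, and Proposition \ref{prop:heart} is proved.\qed

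\section{Proof of the main results}
\label{sec:main}

Let $\f$ be non-singular at infinity over $\QQ$. If its coefficients are very large, there may be no good prime of the size we want. We therefore pass to a system with small coefficients, adapting a device of Heath-Brown \cite[Thm.~4]{HB02}.

\begin{lemma}
\label{lem:prime}
Let $B$ be sufficiently large in terms of $n$ and $\dd$, and let $\xi\geq B^{1/2}$. Then there is a system $\g$ of integer polynomials, of multidegree $\dd$, such that $N(\f,B)\leq N(\g,B)$ and some prime $p\in(\xi,2\xi]$ is good for $\g$.
\end{lemma}

\begin{proof}
Consider all tuples $\g$ with $\deg g_i\leq d_i$, and let $G_i$ be the part of $g_i$ of degree $d_i$. Non-singularity at infinity fails precisely when the $G_i$ and the $r\times r$ minors of their Jacobian matrix have a common non-trivial zero. By elimination theory \cite[Thm.~I.5.7A]{Hartshorne}, this is equivalent, over every algebraically closed field, to the vanishing of certain integer polynomials in the coefficients of $\g$. These are finite in number and depend only on $n$ and $\dd$. Choose one of them, say $R$, with $R(\f)\neq0$.

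Let $V$ be the $\QQ$-vector space of tuples $\g$ that vanish at every point counted by $N(\f,B)$. It is defined by linear equations in $O(1)$ unknowns, with integer coefficients of size at most $B^D$. By Cramer's rule, it has a basis of integer vectors with entries of size at most $B^{O(1)}$. As $\f\in V$, the polynomial $R$ does not vanish identically on $V$. So some combination $\g$ of the basis vectors, with coefficients in $\{0,1,\dotsc,\deg R\}$, satisfies
\[
0<|R(\g)|\leq B^{O(1)}.
\]
We have $N(\f,B)\leq N(\g,B)$ by construction. Since $n>r$, the $G_i$ have a common non-trivial zero, where their gradients are independent. In particular no $G_i$ is zero, and $\g$ has multidegree $\dd$.

The integer $R(\g)$ has $O(1)$ prime factors exceeding $B^{1/2}$, whereas $(\xi,2\xi]$ contains $\gg\xi/\log\xi$ primes by Chebyshev's estimate. For large $B$ these all exceed $D$, and one of them does not divide $R(\g)$.
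\end{proof}

Fix $3\leq k\leq D$ and a number $\eta$ with $r/n<\eta\leq1/2$. For large $B$, take $\g$ and $p$ from Lemma \ref{lem:prime} with $\xi=B^{1-\eta}$, and put $H=\lceil B/p\rceil\asymp B^\eta$. Then $2\leq H\leq p$ and $\delta\ll B^{r-n\eta}(\log B)^n$, so that $\delta\leq1$ once $B$ is large enough. Proposition \ref{prop:heart}, applied to $\g$, gives
\begin{equation}
\label{eq:general}
N(\f,B)\ll_{n,\dd,\eta}B^{n-E(1-\eta)}+B^{n-\lambda}(\log2B)^n,
\end{equation}
where
\[
\lambda:=\frac{3r}{2}(1-\eta)+\frac{n\eta-r}{2^{k-2}}.
\]
For bounded $B$, the estimate \eqref{eq:general} is trivial.

Now suppose that $k\geq4$, and let $\Gamma\geq r/2$ satisfy $2^{k-2}\Gamma\leq n-1$. We choose
\[
\eta=\frac{2^{k-2}\Gamma}{n+2^{k-2}\Gamma-1}.
\]
Then $\eta\leq1/2$ and $n\eta=2^{k-2}\Gamma(1-\eta)+\eta>r$, so this choice is allowed. Moreover $r/2^{k-2}\leq r/4\leq r(1-\eta)/2$, and hence
\[
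\lambda\geq r(1-\eta)+\frac{n\eta}{2^{k-2}}>(r+\Gamma)(1-\eta).
\]
The strict inequality absorbs the logarithm in \eqref{eq:general}, leaving
\begin{equation}
\label{eq:final}
N(\f,B)\ll_{n,\dd,\Gamma}B^{n-\min\{E,\,r+\Gamma\}(1-\eta)}.
\end{equation}

For Theorem \ref{thm:same}, take $k=d$ and $\Gamma=(d-1)r$. The conditions on $\Gamma$ hold, and $E=r+\Gamma=rd$, so \eqref{eq:final} is the required bound.

For Theorem \ref{thm:different}, take $k=D$ and $\Gamma=\Delta$. Each polynomial contributes at least $1/2$ to $\Delta$, so $\Delta\geq r/2$. The number $2^{D-2}\Delta$ is an integer less than $n$, hence at most $n-1$. Finally,
\[
E=\cD\geq\cD'\quad\text{and}\quad r+\Delta=\cD'+\sum_{d=2}^{D-1}2^{1-d}r_d\geq\cD'.
\]
Thus \eqref{eq:final} gives Theorem \ref{thm:different} as well.\qed

\section{Concluding remarks}
\label{sec:remarks}

The value of $\eta$ above was chosen to match \cite{M16}, and it does not balance the two terms of \eqref{eq:general}. Let $k=D\geq3$, put $\Theta:=2^{D-3}(2\cD-3r)$, and suppose that $n\geq\Theta+2r$. Then $\eta=(\Theta+r)/(n+\Theta)$ satisfies $\eta\leq1/2$ and $n\eta-r=\Theta(1-\eta)>0$, so that $\lambda=\cD(1-\eta)$. Whenever $Z_\f$ is non-singular of codimension $r$, we therefore have
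\[
N(\f,B)\ll B^{n-\cD(n-r)/(n+\Theta)}(\log2B)^n.
\]
As $n\to\infty$, the saving here tends to $\cD$ rather than $\cD'$, also when the degrees differ. This is the behaviour sought in \cite[\S5]{M16}. In special cases, methods based on Deligne's work remain stronger. For one quartic polynomial our exponent is $n-4+44/(n+10)$, while \cite{M10} gives $n-4+(37n-18)/(n^2+8n-4)$, with a constant depending on the leading form.

Like \cite{M16}, we have worked with degrees $d_i\geq2$. The theorems persist if the non-singular system also contains linear polynomials $\ell_j$, not counted in $r$, $\cD'$ or $\Delta$. Indeed, replace each non-linear $f_i$ by $f_i+\sum_jh_{ij}\ell_j$, with general integer forms $h_{ij}$ of degree $d_i-1$, and discard the $\ell_j$. No solution is lost. The new system is non-singular at infinity: this holds by hypothesis where the leading forms of all the $\ell_j$ vanish, and by Bertini's theorem elsewhere. Since our bounds do not depend on the coefficients, they carry over to the original system.

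\end{document}
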